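\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}

\title[Extreme values and accessibility]{Extreme Value Distributions for Accessible Partially Hyperbolic Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that accessibility determines the extreme value statistics of a $C^2$ volume preserving partially hyperbolic diffeomorphism whose rates satisfy an open pinching condition. For every point $p_0$, the maxima of $\Phi(p)=-\log d(p,p_0)$ along orbits have a Type I limit, with an explicit extremal index when $p_0$ is periodic. The visits to small balls around every non-periodic point converge to a Poisson process. No rate of mixing is assumed. The center may have any dimension, and its Lyapunov exponents may vanish or have both signs. In particular, these laws hold for all accessible perturbations of a large class of skew products with nonlinear fiber maps, and of the time-one maps of strictly quarter-pinched geodesic and frame flows.
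\end{abstract}

\section{Introduction}

Let $f$ preserve a probability measure $\nu$ on a manifold of dimension $D$. Fix a target $p_0$, and let $Z_n$ be the largest value of $\Phi=-\log d(\cdot,p_0)$ along the first $n$ iterates of a random point. If the iterates were independent and had a positive continuous density, then $Z_n-\frac1D\log n$ would have a Type I (Gumbel) limit, and the visits to a small ball around $p_0$ would be nearly Poisson. One would like to know which deterministic systems behave in this way.

Collet \cite{Collet} proved the Type I law for non-uniformly expanding interval maps. Freitas, Freitas and Todd \cite{FFT1} related such laws to hitting time statistics. Poisson laws for non-uniformly hyperbolic maps with Young towers are due to Chazottes and Collet \cite{CC} and to P\`ene and Saussol \cite{PS}, among others.

In the presence of a center direction, the results we know of start from a rate of mixing or of equidistribution. Dolgopyat \cite[Theorem 8]{Dolgopyat} obtained the Poisson law for partially hyperbolic maps whose unstable leaves equidistribute quickly. Gupta \cite{Gupta} obtained the Type I law at almost every target for skew products with a sufficiently high polynomial rate of decay of correlations; his examples are those for which such a rate was available. Dolgopyat, Fayad and Liu \cite{DFL} assume exponential mixing of all orders. Auer \cite{Auer} treats products and certain skew products in which one factor is exponentially mixing of all orders and the other has a polynomial rate in the ergodic theorem.

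The qualitative theory of partially hyperbolic systems rests on a different hypothesis. Burns and Wilkinson \cite{BW} proved that a $C^2$ volume preserving, center bunched and accessible diffeomorphism is mixing, and accessibility holds on a $C^1$ open and dense set \cite{DW}. Their theorem gives no rate. The relation between accessibility and rates of mixing is raised as a problem in \cite{ICM}.

In this paper we derive the extreme value law directly from accessibility. Our main result, Theorem~\ref{thm.main}, gives the Type I law at \emph{every} target and the Poisson law at \emph{every} non-periodic target. Its only other hypothesis is an open pinching condition on the derivative. We assume nothing about correlations, short returns, center exponents or integrability of the center bundle. To our knowledge, no earlier result of this kind has accessibility in place of a quantitative mixing hypothesis.

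The difficulty is that a ball of radius $r$ is visited only a bounded number of times on the relevant time scale $r^{-D}$. We therefore compare thicker sets, of width $r$ in the center direction, which are visited many times. Moving mass along stable or unstable leaves changes the number of visits by a sum of nearly orthogonal terms. Accessibility lets us compare any two places by finitely many such moves, provided that every intermediate set has volume much larger than $r^D$. Most of the work goes into constructing these intermediate sets.

Several ingredients are adapted from elsewhere. Our dynamically defined sets are relatives of the juliennes of \cite{GPS,BW}. Lemma~\ref{orbits}(b) is a finite time form of the Lipschitz property of holonomies under center bunching \cite{BP,PSW}. Averaging along unstable plaques is used as in \cite{Dolgopyat}, and the use of both directions of time recalls the forward--backward martingales of Lyons and Zheng \cite{LZ}. The iteration in Proposition~\ref{lln} is of Doeblin type. The passage from a law of large numbers to a Poisson limit follows the compensator principle \cite{Brown}; see also \cite{Auer}. Periodic targets are handled by the device of \cite{FFT2}.

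We have not been able to replace pinching by center bunching alone, and we prove no rate of mixing. Our maps are invertible, so our theorem does not contain that of \cite{Gupta}.

\section{Framework of the problem}

Let $M$ be a closed connected Riemannian manifold of dimension $D$, with distance $d$. Let $\nu$ be a probability measure with a smooth positive density $H$, and let $f$ be a $C^2$ diffeomorphism preserving $\nu$.

Suppose that $TM=E^s\oplus E^c\oplus E^u$ is a continuous $Tf$-invariant splitting into bundles of positive dimensions $D_s,D_c,D_u$. We call $f$ {\bf pinched} if there are a Riemannian metric (not necessarily the given one), a continuous function $\chi>0$ and constants $0<\kappa<\lambda<1$ with the following two properties. For all unit vectors $v^s,v^c,v^u$ in the three bundles at a point $p$,
\begin{equation}\label{rates}
\begin{gathered}
-\chi(p)<\log\|Tf\,v^s\|<-\lambda\chi(p),\qquad
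\lambda\chi(p)<\log\|Tf\,v^u\|<\chi(p),\\
-\kappa\chi(p)<\log\|Tf\,v^c\|<\kappa\chi(p),
\end{gathered}
\end{equation}
and
\begin{equation}\label{pinch}
\theta:=\lambda-\kappa>\frac{\max\{D_s,D_u\}}{D_s+D_u}.
\end{equation}
When $D_s=D_u$, condition \eqref{pinch} reads $\theta>\frac12$. It always implies $\kappa<\frac12$ and $\lambda>2\kappa$, so a pinched map is partially hyperbolic and center bunched. Being pinched is a $C^1$ open property.

The bundles $E^s$ and $E^u$ are tangent to foliations $W^s$ and $W^u$. The map $f$ is {\bf accessible} if any two points are joined by a path with finitely many legs, each contained in a leaf of $W^s$ or of $W^u$.

For $p_0\in M$ and $\xi\in\R$ put
\[
\Phi=-\log d(\cdot,p_0),\qquad Z_n=\max\{\Phi,\Phi\circ f,\dots,\Phi\circ f^n\},\qquad u_n=\xi+\tfrac1D\log n .
\]
Let $m_p$ be the Lebesgue measure on $T_pM$ defined by the volume form of $\nu$. The closed unit ball $B\subset T_{p_0}M$ has $m_{p_0}(B)=V_DH(p_0)$, where $V_D$ is the volume of the Euclidean unit ball. For $1\le J\le\infty$ let
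\[
B_J=\{v\in B:\ Tf^i\,v\notin B\text{ for every integer }1\le i\le J\text{ with }f^ip_0=p_0\},
\]
and define the {\bf extremal index} $\Theta(p_0)=m_{p_0}(B_\infty)/m_{p_0}(B)$. It equals $1$ if $p_0$ is not periodic. It is positive at a periodic point, since almost every vector has an unstable component and so has a last visit to $B$.

\begin{thm}\label{thm.main}
Let $f$ be a $C^2$ volume preserving diffeomorphism that is pinched and accessible.
\begin{itemize}
\item[(a)] Let $p_0$ be any non-periodic point, and let $p$ have law $\nu$. As $r\to0$, the point process
\[
\Big\{\big(jr^D,\ r^{-1}\exp_{p_0}^{-1}(f^jp)\big):\ j\ge0,\ f^jp\text{ in the normal chart at }p_0\Big\}
\]
converges in law to the Poisson process on $[0,\infty)\times T_{p_0}M$ with intensity $\Leb\times m_{p_0}$.
\item[(b)] For every $p_0\in M$ and every $\xi\in\R$,
\[
\lim_{n\to\infty}\nu(Z_n<u_n)=\exp\big(-\Theta(p_0)\,V_D\,H(p_0)\,e^{-D\xi}\big).
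\]
\end{itemize}
\end{thm}

The following corollaries are proved in Section~\ref{sec.app}. Neighborhoods in them are $C^1$ neighborhoods among $C^2$ volume preserving diffeomorphisms.

\begin{cor}\label{cor.skew}
Let $A$ be a hyperbolic automorphism of $\T^2$ with spectral radius $\Lambda$, and let $Y$ be a closed connected Riemannian manifold. Let $f_0(x,y)=(Ax,g_x(y))$ be a $C^2$ skew product on $\T^2\times Y$, where each $g_x$ preserves volume and $\|Tg_x^{\pm1}\|<\sqrt\Lambda$. Then $f_0$ has a neighborhood in which every accessible map satisfies (a) and (b). In particular, (a) and (b) hold on an open and dense subset of this neighborhood.
\end{cor}

\begin{cor}\label{cor.flow}
The same is true if $f_0$ is the time-one map of a smooth volume preserving Anosov flow in dimension three, or of the geodesic flow or oriented frame flow of a closed oriented manifold with curvature in $[-b^2,-a^2]$, where $0<a\le b<2a$. For these geodesic flows, (a) and (b) hold on a whole neighborhood of $f_0$.
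\end{cor}

\section{Preliminaries}

In this section and the next we use the metric of \eqref{rates}. Since the inequalities there are strict, we may take $\chi$ smooth. The hypotheses are unchanged when $f$ is replaced by $f^{-1}$. Every statement therefore has a \emph{mirror image}, with $s$ and $u$ exchanged, and we use both. Constants $C,c>0$ may depend on $f$ and on fixed parameters such as $L$, but not on points or scales.

\subsection{Charts and plaques}
Write $v=v^s+v^c+v^u$, $v^{cs}=v^s+v^c$ and $v^{cu}=v^c+v^u$, and let $|v|$ be the largest of the norms of the three components. Define $\omega(p)$ by $m_p=\omega(p)\,dv^s\,dv^c\,dv^u$. Let $J^s$ and $J^u$ be the Jacobians of $f$ along $E^s$ and $E^u$, and let $J^u_n$ be that of $f^n$ along $E^u$. Put $\sigma=e^{-\lambda\min\chi}<1$.

Local stable and unstable manifolds are uniformly $C^2$ \cite{HPS}. So there are uniformly $C^2$ charts $\Xi_p$, defined on a ball of fixed radius in $T_pM$, with $\Xi_p(0)=p$ and $T_0\Xi_p=\mathrm{Id}$, which send $E^s(p)$ into $W^s(p)$ and $E^u(p)$ into $W^u(p)$. Once a base point $p$ is fixed, we write
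\[
y_j=\Xi_{f^jp}^{-1}(f^jy),\qquad y_0=y^s+y^c+y^u,\qquad \chi_j=\sum_{0\le i<j}\chi(f^ip).
\]
Fix $\epsilon_0>0$ much smaller than the gaps in \eqref{rates}. Then fix $\rho>0$ so small that the following hold on balls of radius $10\rho$ in the charts.
\begin{itemize}
\item The derivative of $\Xi_{fp}^{-1}f\,\Xi_p$ is within $\epsilon_0$ of $T_pf$.
\item Each invariant bundle has slope at most $\epsilon_0$ over its value at the origin.
\item The derivative of a change of charts is within $\epsilon_0$ of a linear map that preserves the splitting and is isometric on each factor.
\end{itemize}
Put
\[
\B_n(p)=\{y:\ |y_j|\le\rho\text{ for }0\le j\le n\}.
\]

A \emph{stable plaque at $p$} is a piece $P$ of a stable leaf which, in the chart, is a graph over $\{|v^s|\le2\rho\}$, and whose point $y_P$ with $y_P^s=0$ is within $2\rho$ of the origin. We use the absolute continuity of $W^s$ in the following form \cite{BP,PeSi}. On the union of the stable plaques at $p$, the conditional measures of $\nu$ are $\nu_P=\varrho_P\Leb_P$, where
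\begin{equation}\label{density}
\frac{\varrho_P(y)}{\varrho_P(z)}=\prod_{j\ge0}\frac{J^s(f^jy)}{J^s(f^jz)} .
\end{equation}
We define the probability $\nu_P$ by this formula for every plaque. The densities $\varrho_P$ are uniformly H\"older and bounded away from $0$ and $\infty$.

Fix $\ell_0>0$ much smaller than $\rho$. The next lemma is well known (see \cite{Wcoh}), and it is the only place where accessibility enters.

\begin{lemma}\label{paths}
Any two points are joined by a path with a bounded number of stable and unstable legs, each of length at most $\ell_0$.
\end{lemma}

\begin{proof}
The set of points reached from a fixed point by at most $k$ such legs is compact, and these sets cover $M$. By Baire's theorem one of them contains an open set $U\ne\emptyset$. Every point is joined to $U$ by a path with legs shorter than $\ell_0$. By continuity of the foliations, all nearby points are joined to $U$ with the same number of legs. Now use compactness.
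\end{proof}

\begin{lemma}\label{orbits}
Let $y,z\in\B_n(p)$ and $v_j=y_j-z_j$.
\begin{itemize}
\item[(a)] For $0\le j\le n$ we have $|v_j|\le\max\{e^{\kappa\chi_j}|v_0^{cs}|,\ e^{-\lambda(\chi_n-\chi_j)}|v_n^u|\}$.
\item[(b)] Let $y',z'\in\B_n(p)$ lie on the stable plaques of $y,z$ respectively, with $|y_0'-y_0|\le\ell$ and $|z_0'-z_0|\le\ell$. Put $\Delta_j=(y_j'-z_j')-v_j$. Then
\[
|\Delta_0^{cu}|\le|\Delta_0^s|+C\ell\big(|v_0^{cs}|+e^{-\theta\chi_n}\big).
\]
\end{itemize}
Moreover, the three bundles are $\theta$-H\"older.
\end{lemma}

\begin{proof}
We have $v_{j+1}=G_jv_j$, where $G_j$ is the average, over the segment from $z_j$ to $y_j$, of the derivative of $f$ in the charts. It is within $\epsilon_0$ of $T_{f^jp}f$. Hence $|v_{j+1}^{cs}|\le e^{\kappa\chi(f^jp)}|v_j|$. If $|v_j^u|\ge|v_j^{cs}|$, then $|v_{j+1}^u|\ge e^{\lambda\chi(f^jp)}|v_j|$. In that case the unstable component dominates up to time $n$, and the second bound in (a) holds. Otherwise it did not dominate at any earlier time, and the first bound holds.

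For (b), define $G_j'$ from $y',z'$ in the same way. Both $|y_j'-y_j|$ and $|z_j'-z_j|$ are at most $\ell e^{-\lambda\chi_j}$. Since $f$ is $C^2$,
\[
\Delta_{j+1}=G_j'\Delta_j+e_j,\qquad |e_j|=|(G_j'-G_j)v_j|\le C\ell e^{-\lambda\chi_j}|v_j| .
\]
Put $X_j=|\Delta_j^{cu}|-|\Delta_j^s|$. The gaps in \eqref{rates} absorb $\epsilon_0$, so
$X_{j+1}\ge e^{-\kappa\chi(f^jp)}X_j-2|e_j|$. Also $X_n\le2\ell e^{-\lambda\chi_n}$. Therefore
\[
X_0\le2\ell e^{-\theta\chi_n}+C\ell\sum_{j<n}e^{-\theta\chi_j}|v_j| .
\]
Insert the bound (a), with $|v_n^u|\le2\rho$. The two resulting sums are geometric, because $\kappa<\theta<\lambda$. This proves (b).

The last assertion is standard \cite{PSW}; we recall the reason. Let $|y_0|=\epsilon$, and let $n$ be maximal with $\epsilon e^{\chi_n}\le\rho$. For $j\le n$, the space $E^s(f^jy)$ is the graph of a linear map $L_j$ with $\|L_j\|\le1$. Invariance gives
$\|L_j\|\le e^{-\theta\chi(f^jp)}\|L_{j+1}\|+C\epsilon e^{\chi_j}$, so $\|L_0\|\le C\epsilon^\theta$. The same computation applies to $E^s\oplus E^c$. The mirror statements and an intersection give the other bundles.
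\end{proof}

We record two special cases, in which $z=\Xi_p(y^s)$ lies on $W^s(p)$. For $y\in\B_n(p)$, part (a) gives
\begin{equation}\label{axis}
|y_j-z_j|\le\max\{e^{\kappa\chi_j}|y^c|,\ e^{-\lambda(\chi_n-\chi_j)}|y_n^u|\},\qquad z_j^{cu}=0,\qquad |z_j|\le|y^s| .
\end{equation}
If $y,y'\in\B_n(p)$ lie on one stable plaque and $|y^s|,|y'^s|\le\ell$, then part (b) with $z'=\Xi_p(y'^s)$ gives
\begin{equation}\label{slope}
|y_0'^{\,cu}-y_0^{cu}|\le C\ell\big(|y^c|+e^{-\theta\chi_n}\big).
\end{equation}

\subsection{Balanced functions}
A bounded function $g$ is \emph{$s$-balanced} if it is supported on the stable plaques at some point and $\nu_P(g)=0$ for all these plaques. Subtracting a constant on each plaque shows that, for bounded $F$,
\begin{equation}\label{osc}
\Big|\int gF\,d\nu\Big|\le\|g\|_1\,\sup_P\ \operatorname*{osc}_{P\cap\supp g}F .
\end{equation}
We say \emph{balanced} for $s$-balanced or $u$-balanced.

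\begin{lemma}\label{balance}
Let $g$ and $G\ge0$ be Lipschitz functions supported in $\B_0(p)$. Suppose that $|\nu_P(g)|\le\epsilon\,\nu_P(G)$ for every stable plaque $P$ at $p$. Then $g=g_0+e$, where $|e|\le\epsilon G$ and $g_0$ is $s$-balanced. Along stable leaves, $g_0$ has Lipschitz constant at most $\Lip g+\epsilon\Lip G$.
\end{lemma}

\begin{proof}
On $P$ take $e=G\,\nu_P(g)/\nu_P(G)$, with $0/0=0$. All the functions vanish near the boundaries of the plaques.
\end{proof}

From now on $r\to0$, and $N=N(r)$ is an integer such that $Nr^D$ has a positive finite limit. Define
\[
\|g\|_*=\Big\|\frac1N\sum_{j=0}^{N-1}g\circ f^j\Big\|_{L^2(\nu)} .
\]
This is a seminorm with $|\int g\,d\nu|\le\|g\|_*\le\|g\|_\infty$. If $|g|\le G$, then $\|g\|_*\le\|G\|_*$.

\begin{lemma}\label{variance}
Fix $D'<D$ and $C'>0$. Let $g$ be balanced, with $\|g\|_1\le C'$ and $\|g\|_\infty\le C'r^{-D'}$, and with Lipschitz constant at most $r^{-C'}$ along the corresponding leaves. Then
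\[
\|g\|_*^2\le Cr^{D-D'}\log(1/r)=o(1).
\]
\end{lemma}

\begin{proof}
Say $g$ is $s$-balanced. By \eqref{osc}, $|\int g\cdot g\circ f^j\,d\nu|\le Cr^{-C'}\sigma^j$ for $j\ge0$. The same integral is at most $\|g\|_1\|g\|_\infty$. Use the second bound for $j\le C\log(1/r)$ and the first for larger $j$.
\end{proof}

\subsection{Kernels}
By \eqref{pinch} we can choose $h$ with
\[
\frac1\theta<h<\frac{D_s+D_u}{\max\{D_s,D_u\}}\le2 .
\]
Then choose $\alpha>0$ such that $h/(2\alpha)$ is an integer, $h/2+\alpha<1$, and
\begin{equation}\label{budget}
\max\{D_s,D_u\}(h+\alpha)+(D_s+D_u)\alpha<D_s+D_u .
\end{equation}
We use the scales
\[
\delta=r^\alpha,\qquad R=\delta\,r^{h/2},\qquad \frac{r}{\log(1/r)}\le t\le r .
\]
They satisfy
\begin{equation}\label{scales}
r/R\le r^{c},\qquad r^{1-\kappa h}\le\delta,\qquad R^{1+\theta}\le r^{\theta h}=o(t).
\end{equation}

Let $\CC_L=\CC_L(t)$ be the class of functions $\phi$ on a center space $E^c(p)$ that are supported in $\{|v|\le Lt\}$ and have $\Lip\phi\le Lt^{-D_c-1}$. We always take $L\ge1$. On any Euclidean space, let $\eta$ be the multiple of $(1-\|v\|)^+$ with integral one, and put $\eta_t=t^{-D_c}\eta(\cdot/t)$ on $E^c(p)$. All terms $o(\cdot)$ below are uniform in base points, in plaques, in $t$ and in $\phi\in\CC_L$.

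Fix a base point $p$ and a \emph{depth} $b\in[\alpha,h]$. Let $n$ be an integer with $e^{-\chi_n}\asymp r^b$; unless stated otherwise, it is the least one with $e^{-\chi_n}\le r^b$. Define a rescaled unstable coordinate and a normalizing constant by
\[
\begin{array}{lll}
\zeta^u_b(y)=y_n^u/\delta\ \text{ on }\B_n(p),&\Gamma^u_b=\delta^{-D_u}J^u_n(p),&\text{if }b\ne h/2,\\[3pt]
\zeta^u_b(y)=y^u/R\ \text{ on }\B_0(p),&\Gamma^u_b=R^{-D_u},&\text{if }b=h/2 .
\end{array}
\]
Outside these sets we put $|\zeta^u_b|=\infty$. Define $\zeta^s_a$ and $\Gamma^s_a$ in the same way from $f^{-1}$. The \emph{kernel} with profile $\phi$ and its \emph{envelopes} are
\begin{align*}
k_p^{a,b}[\phi](y)&=\omega(p)^{-1}\,\phi(y^c)\cdot\Gamma^s_a\,\eta(\zeta^s_a(y))\cdot\Gamma^u_b\,\eta(\zeta^u_b(y)),\\
K_{p,L}^{a,b}(y)&=t^{-D_c}\,\eta(y^c/Lt)\cdot\Gamma^s_a\,\eta(\zeta^s_a(y)/L)\cdot\Gamma^u_b\,\eta(\zeta^u_b(y)/L).
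\end{align*}
For $\phi\in\CC_L$ we have $|k_p^{a,b}[\phi]|\le CK_{p,2L}^{a,b}$. We omit the superscripts when $a=b=h/2$. Thus $k_p[\phi]$ lives on a box of size $t$ in the center direction and $R$ in the other two. It has integral $\int\phi+o(1)$, and $\|K_{p,L}\|_1\le C$.

Since $\Gamma^u_b\le C\delta^{-D_u}r^{-D_ub}$, condition \eqref{budget} gives a number $D'<D$ such that
\begin{equation}\label{sup}
\|K^{a,b}_{p,L}\|_\infty\le Cr^{-D'}\qquad\text{whenever }a+b\le h+\alpha .
\end{equation}

\begin{lemma}\label{slab}
Let $b\in[\alpha,h]$, and let $n$ be as above.
\begin{itemize}
\item[(a)] If $|\zeta^u_b(y)|\le L$ and $|y^c|\le Lr$, then $|y^u|\le C(r+\delta r^{\lambda b})$. If also $|y^s|\le L\delta$, then $|y_j|\le C\delta$ for $0\le j\le n$.
\item[(b)] Let $P$ be an unstable plaque at $p$ with $|y_P^c|\le Lr$ and $|y_P^s|\le L\delta$. Then $|y^u|\le C(r+\delta r^{\lambda b})$ on $P\cap\{|\zeta^u_b|\le L\}$, and
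\[
\int_P\Gamma^u_b\,\eta(\zeta^u_b/L)\,d\Leb_P=L^{D_u}+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
First let $b=h/2$. Then $|y^u|\le LR\le L\delta r^{\lambda b}$. In (a), the distance from $y$ to $\Xi_p(y^s)\in W^s(p)$ is at most $LR$, and it grows by a factor at most $e^{\chi_n}\le Cr^{-h/2}$. In (b), the relevant part of $P$ is a graph of slope $o(1)$. This settles both parts.

Now let $b\ne h/2$. Part (a) follows from \eqref{axis} and \eqref{scales}. The first claim in (b) also follows from \eqref{axis}, because $|y^c|\le Lr+\epsilon_0|y^u|$ on $P$.

For the integral, let $z=\Xi_p(y_P^s)$ and $P_0=P$. Inductively, let $P_{j+1}$ be the unstable plaque at $f^{j+1}p$ through $f(y_{P_j})$. Let $d_j$ be the distance in the chart between $y_{P_j}$ and $f^jz$. The point $f(y_{P_j})$ has unstable coordinate at most $\epsilon_0d_j$. Hence $d_{j+1}\le e^{\kappa\chi(f^jp)}d_j$, and $d_j\le C\delta$ for $j\le n$.

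We have $f(P_j)\supset P_{j+1}$, and $f^{-1}$ contracts unstable leaves. It follows that $f^n$ maps $P\cap\{|\zeta^u_b|\le L\}$ bijectively onto the part of $P_n$ over the disc of radius $L\delta$, and that $|y_j|\le C\delta$ on this set for $j\le n$. There $J^u_n(y)/J^u_n(p)=1+O(n\delta^\theta)=1+o(1)$, and the image has slope $o(1)$. Changing variables by $f^n$ gives the integral.
\end{proof}

By (a) and its mirror image, kernels and envelopes are supported within $C\delta$ of $p$, and in the interior of the sets on which $\zeta^s_a$ and $\zeta^u_b$ are finite. They are therefore Lipschitz on $M$, with constants at most $r^{-C}$.

\begin{lemma}\label{plaque}
Let $a,b\in[\alpha,h]$ with $a+b\ge h$, and let $P$ be a stable plaque at $p$.
\begin{itemize}
\item[(a)] If $y\in P\cap\supp K^{a,b}_{p,L}$, then $y_P^c=y^c+o(t)$ and $\zeta^u_b(y_P)=\zeta^u_b(y)+o(1)$.
\item[(b)] Suppose that $|y_P^c|\le Lt$ and $|\zeta^u_b(y_P)|\le L$. Then, for $\phi\in\CC_L$,
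\[
\nu_P\big(k^{a,b}_p[\phi]\big)=\frac{\varrho_P(y_P)\,\Gamma^u_b}{\omega(p)}\Big(\phi(y_P^c)\,\eta(\zeta^u_b(y_P))+o(t^{-D_c})\Big).
\]
For each fixed $L'$ we have $\nu_P(K^{a,b}_{p,L'})\le Ct^{-D_c}\Gamma^u_b$. If $L'\ge2L$, then also $\nu_P(K^{a,b}_{p,L'})\ge ct^{-D_c}\Gamma^u_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell=C(r+\delta r^{\lambda a})$, and let $n$ be the integer attached to $b$. Suppose that $y,y'\in P$ have $|y^s|,|y'^s|\le\ell$, and that $|y^c|\le Lt$ and $|\zeta^u_b(y)|\le L$. By Lemma~\ref{slab}(a) and contraction along $P$, both points lie in $\B_n(p)$. By \eqref{slope},
\[
|y_0'^{\,cu}-y_0^{cu}|\le C(r+\delta r^{\lambda a})(r+r^{\theta b})\le C\big(r^{1+\theta\alpha}+r^{\theta(a+b)}\big)=o(t).
\]
Also $|y_n'-y_n|\le C\ell r^{\lambda b}=o(\delta)$. So $\zeta^u_b(y')=\zeta^u_b(y)+o(1)$, whether or not $b=h/2$.

For (a), apply this with $y'=y_P$; the bound $|y^s|\le\ell$ is the mirror of Lemma~\ref{slab}(a). For (b), apply it with $y=y_P$. Since $|y_P^u|\le C\delta$, the mirror of Lemma~\ref{slab}(b) applies to $P$. It shows that $|y'^s|\le\ell$ wherever the factor involving $\zeta^s_a$ is nonzero, and it evaluates the integral of that factor. The other factors and $\varrho_P$ are constant there, up to the stated errors.
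\end{proof}

\section{Proof of the Theorem}

The proof has two parts. We first show that $k_p[\phi]$ obeys a law of large numbers on the time scale $r^{-D}$. For this we deform it into a kernel that is thin enough to slide along a whole leg, and we transport it along paths. We then compare the visits to a ball of radius $r$ with the Birkhoff sums of such a kernel.

\subsection{Transport of kernels}
Put
\[
Q=\sup_p\|k_p[\eta_t]\|_*<\infty ,
\]
and write $g\simeq g'$ if $\|g-g'\|_*=o(1)(1+Q)$.

We need a formula for a change of base point. Let $p'=\Xi_p(w)$ and $y=\Xi_p(v)$, with $|v|,|w|\le CR$. Since the splitting is $\theta$-H\"older,
\begin{equation}\label{base}
\Xi_{p'}^{-1}(y)=I(v-w)+O(R^{1+\theta}),\qquad \omega(p')=\omega(p)+o(1).
\end{equation}
Here $I:T_pM\to T_{p'}M$ is a linear map, independent of $v$, that preserves the splitting and is isometric on each factor. The error is $o(t)$ by \eqref{scales}.

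This has two consequences. First, $K_{p,L}$ is at most a constant times a sum of boundedly many functions $k_{p'}[\eta_t]$. Hence
\begin{equation}\label{envelope}
\|K_{p,L}\|_*\le CQ .
\end{equation}
Second, partition $M$ into finitely many sets of diameter at most $r^2$. Let $c_i$ be their measures, and let $q_i$ be a point in each. Then, uniformly on $M$,
\begin{equation}\label{unity}
\sum_ic_i\,k_{q_i}[\eta_t]=1+o(1),\qquad \sum_ic_i\,K_{q_i,L}\le C .
\end{equation}
Indeed, by \eqref{base} with $p=y$ and $v=0$, the values at $y$ are Riemann sums for the integrals of the corresponding products of bump functions, up to $o(1)$.

\begin{lemma}\label{stairs}
For $\phi\in\CC_L$ we have $k_p[\phi]\simeq k_p^{\alpha,h}[\phi]$. Moreover $\|K^{\alpha,h}_{p,L}\|_1\le C$ and $\|K^{\alpha,h}_{p,L}\|_*\le C(1+Q)$.
\end{lemma}

\begin{proof}
We alternately raise $b$ and lower $a$:
\[
\big(\tfrac h2,\tfrac h2\big),\ \big(\tfrac h2,\tfrac h2+\alpha\big),\ \big(\tfrac h2-\alpha,\tfrac h2+\alpha\big),\ \dots,\ (\alpha,h-\alpha),\ (\alpha,h).
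\]
This list has bounded length, and every pair in it satisfies $h\le a+b\le h+\alpha$. We prove the three assertions for each pair in turn, for all $L$ at once. For the first pair they follow from \eqref{envelope}.

Consider a step from $(a,b)$ to $(a',b)$; the other steps are mirror images. By Lemma~\ref{plaque}, every stable plaque satisfies
\[
\nu_P\big(K^{a',b}_{p,L}\big)\le C\nu_P\big(K^{a,b}_{p,4L}\big),\qquad
\big|\nu_P\big(k_p^{a',b}[\phi]-k_p^{a,b}[\phi]\big)\big|\le o(1)\,\nu_P\big(K^{a,b}_{p,4L}\big).
\]
For the second inequality, note that the main term in Lemma~\ref{plaque}(b) does not depend on $a$. Integrating the first inequality gives the $L^1$ bound.

Now apply Lemma~\ref{balance} to both inequalities, with $G=K^{a,b}_{p,4L}$. By \eqref{sup} and Lemma~\ref{variance}, the balanced parts have seminorm $o(1)$. The remainders have seminorms at most $C\|G\|_*$ and $o(1)\|G\|_*$, and $\|G\|_*\le C(1+Q)$ by induction.
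\end{proof}

\begin{prop}\label{transport}
For every $L$ there is $L'$ with the following property. Let $p$ and $p'$ be joined by a stable or unstable leg of length at most $\ell_0$. Let $\phi\in\CC_L$ be a non-negative profile at $p$. Then there is a non-negative profile $\phi'\in\CC_{L'}$ at $p'$ such that
\[
\phi'(0)\ge\phi(0)/L',\qquad k_p[\phi]\simeq k_{p'}[\phi'].
\]
\end{prop}

\begin{proof}
Suppose that the leg is stable. The sums $\chi_n$ at $p$ and at $p'$ differ by a bounded amount. So we may use the same integer $n$ for the depth $h$ at both points. By Lemma~\ref{stairs} it suffices to arrange that $k_p^{\alpha,h}[\phi]\simeq k_{p'}^{\alpha,h}[\phi']$.

For a stable plaque $P$ at $p$, let $y_P'$ be its point with zero stable coordinate in the chart at $p'$. Let $c(P)$ be the center coordinate of $y_P$ at $p$, and $c'(P)$ that of $y'_P$ at $p'$. Let $\zeta(P)$ be the value of $\zeta^u_h$ at $y_P$ for the base point $p$, and $\zeta'(P)$ its value at $y_P'$ for the base point $p'$. Let $\PP$ be the family of plaques such that
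\[
y_P,\ y_P'\in\B_n(p)\cap\B_n(p'),\qquad |\zeta(P)|\le2,\qquad |\zeta'(P)|\le2 .
\]
It contains the plaque through $p$ and $p'$, for which $c=0$ and $c'=0$.

\emph{Step 1: comparison of center coordinates.} Let $P,\tilde P\in\PP$. Apply Lemma~\ref{orbits} at $p$ to the four points $y_P,y_{\tilde P},y'_P,y'_{\tilde P}$, and put $v_0'=v_0+\Delta_0$. We have $v_0^s=0$, so $|v_0^{cs}|=|c(P)-c(\tilde P)|$. Part (a) gives $|v_0|\le|v_0^{cs}|+Cr^{\lambda h}$. The vector $v'_0$ is a chord of $\Xi_{p'}(E^c\oplus E^u)$, so $|\Delta_0^s|=|v_0'^s|\le\frac12|v_0'^{\,cu}|$. Part (b) now gives $|v_0'|\le C(|v_0^{cs}|+r^{\theta h})$. Thus, for a constant $C_0$,
\begin{equation}\label{bilip}
\begin{aligned}
|c'(P)-c'(\tilde P)|&\le C_0|c(P)-c(\tilde P)|+o(t),\\
|c(P)-c(\tilde P)|&\le C_0|c'(P)-c'(\tilde P)|+o(t).
\end{aligned}
\end{equation}
The second line follows by exchanging $p$ and $p'$.

\emph{Step 2: the new profile.} On $E^c(p')$ define
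\[
\psi(v)=\max\Big\{0,\ \sup_{P\in\PP}\big(\phi(c(P))-C_0Lt^{-D_c-1}|v-c'(P)|\big)\Big\}.
\]
This function has Lipschitz constant at most $C_0Lt^{-D_c-1}$, and $\psi(0)\ge\phi(0)$. The first line of \eqref{bilip} shows that it is supported in a ball of radius $Ct$. The second line shows that
\begin{equation}\label{match}
\psi(c'(P))=\phi(c(P))+o(t^{-D_c})\qquad(P\in\PP).
\end{equation}
Put
\[
\gamma=\prod_{j\ge0}\frac{J^s(f^jp')}{J^s(f^jp)},\qquad
\phi'=\frac{\omega(p')\,J^u_n(p)}{\gamma\,\omega(p)\,J^u_n(p')}\,\psi .
\]
The factor in front of $\psi$ is bounded away from $0$ and $\infty$. So $\phi'\in\CC_{L'}$ and $\phi'(0)\ge\phi(0)/L'$ for a suitable $L'$.

\emph{Step 3: comparison on plaques.} Let $P$ meet the support of $k_p^{\alpha,h}[\phi]$ or of $k_{p'}^{\alpha,h}[\phi']$, at a point $y$. By Lemma~\ref{slab}(a), the orbit of $y$ stays within $C\delta$ of that of $p$, or of $p'$, up to time $n$. Since $\ell_0\ll\rho$, both $y_P$ and $y_P'$ lie in $\B_n(p)\cap\B_n(p')$.

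The points $f^ny$, $f^ny_P$ and $f^ny_P'$ are within $Cr^{\lambda h}=o(\delta)$ of each other, and the same is true of $f^np$ and $f^np'$. Hence $|\zeta(P)|=|\zeta'(P)|+o(1)\le1+o(1)$. In particular $P\in\PP$. By Lemma~\ref{plaque}(a) and \eqref{bilip}, both $c(P)$ and $c'(P)$ are $O(t)$.

By Lemma~\ref{slab}(a) again, up to time $n$ the orbit of $y_P$ stays within $C\delta$ of that of $p$, and the orbit of $y_P'$ stays within $C\delta$ of that of $p'$. Compare the product \eqref{density} for $y_P',y_P$ with the product $\gamma$. The first $n$ factors agree up to $1+O(\delta^\theta)$ each, and the remaining part of either product is $1+o(1)$. Thus
\[
\varrho_P(y_P')/\varrho_P(y_P)=\gamma+o(1).
\]
We now apply Lemma~\ref{plaque}(b) at $p$ and at $p'$. By \eqref{match} and the choice of $\phi'$, the main terms agree up to $o(t^{-D_c})\Gamma^u_h$. So, for a large constant $L''$,
\[
\big|\nu_P\big(k_p^{\alpha,h}[\phi]-k_{p'}^{\alpha,h}[\phi']\big)\big|\le o(1)\,\nu_P\big(K^{\alpha,h}_{p,L''}\big).
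\]
This holds trivially for the remaining plaques. Lemmas~\ref{balance}, \ref{variance} and \ref{stairs} complete the proof.
\end{proof}

\subsection{A law of large numbers at the scale of a single visit}

\begin{prop}\label{lln}
Let $t=r$. Uniformly in $p\in M$ and $\phi\in\CC_L(r)$,
\[
\Big\|\,k_p[\phi]-\int\phi\,\Big\|_*\longrightarrow0 .
\]
\end{prop}

\begin{proof}
At first we let $t$ range over its whole interval. By Lemma~\ref{paths} and Proposition~\ref{transport}, there is a constant $L_1$, depending only on $f$, with the following property. For all $q,q'\in M$ there is a non-negative profile $\phi_{q,q'}\in\CC_{L_1}$ at $q'$ such that
\begin{equation}\label{all}
k_q[\eta_t]\simeq k_{q'}[\phi_{q,q'}],\qquad \phi_{q,q'}(0)\ge t^{-D_c}/L_1 .
\end{equation}

\emph{Step 1: $Q$ is bounded.} Average \eqref{all} over $q'=q_i$ with the weights $c_i$. By \eqref{unity}, the resulting sum of kernels is bounded pointwise by a constant. So $Q\le C+o(1)(1+Q)$, and hence $Q\le C$ for small $r$.

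\emph{Step 2: one good profile at each place and scale.} Average \eqref{all} over $q=q_i$ instead. By \eqref{unity}, the profile $\bar\phi_{q'}=\sum_ic_i\phi_{q_i,q'}$ satisfies $\|k_{q'}[\bar\phi_{q'}]-1\|_*=o(1)$.

Fix $p$, and put $L_2=L+L_1+1$. For $w\in E^c(p)$ with $|w|\le L_2r$, take $q'=\Xi_p(w)$ and set $\psi_{w,t}(v)=\bar\phi_{q'}(I(v-w))$, with $I$ as in \eqref{base}. That formula gives
\[
|k_p[\psi_{w,t}]-k_{q'}[\bar\phi_{q'}]|\le o(1)K_{q',2L_1}.
\]
Consider the seminorm
\[
\mathcal N(\psi)=\Big\|k_p[\psi]-\int k_p[\psi]\,d\nu\Big\|_* .
\]
It does not depend on $t$, since $k_p[\psi]$ does not. By \eqref{envelope} and Step 1,
\begin{equation}\label{good}
\mathcal N(\psi_{w,t})=o(1),\qquad
\mathcal N(\psi)\le Cr^{D_c}\|\psi\|_\infty\ \text{ if }\supp\psi\subset\{|v|\le L_2r\}.
\end{equation}

\emph{Step 3: the good profiles suffice.} The function $\psi_{w,t}$ is non-negative and is supported within $L_1t$ of $w$. It has Lipschitz constant at most $L_1t^{-D_c-1}$, and $\psi_{w,t}(w)\ge t^{-D_c}/L_1$. Let $w$ range over the points with $|w|\le L_2r$ of a cubic lattice of mesh $\beta t$. If $\beta$ is small in terms of $L_1$, then
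\[
U=(\beta t)^{D_c}\sum_w\psi_{w,t}
\]
satisfies $U\le C_1$ everywhere and $U\ge c_1$ on $\{|v|\le(L_2-1)r\}$. Here $c_1$ and $C_1$ depend only on $L_1$.

For a Lipschitz function $\psi$ supported in the latter ball, put
\[
S_t\psi=C_1^{-1}(\beta t)^{D_c}\sum_w\psi(w)\,\psi_{w,t}.
\]
We have $|S_t\psi-\psi U/C_1|\le L_1t\Lip\psi$. Hence, with $C_2$ depending only on $L_1$,
\[
\|\psi-S_t\psi\|_\infty\le\Big(1-\frac{c_1}{C_1}\Big)\|\psi\|_\infty+L_1t\Lip\psi,\qquad
\Lip(\psi-S_t\psi)\le\Lip\psi+\frac{C_2}{t}\|\psi\|_\infty .
\]
Let $\|\psi\|_{(t)}=\max\{\|\psi\|_\infty,\ t\Lip\psi/(4C_2)\}$. For a large constant $E\ge2$ there is $c_2<1$ such that
\[
\|\psi-S_t\psi\|_{(t)}\le c_2\|\psi\|_{(Et)} .
\]

Put $t_j=rE^{-j}$, $\psi_0=\phi$ and $\psi_j=\psi_{j-1}-S_{t_j}\psi_{j-1}$. Then $\|\psi_j\|_\infty\le Cc_2^{\,j}r^{-D_c}$. The supports stay in the ball of radius $Lr+L_1\sum_{j\ge1}t_j\le(L_2-1)r$.

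Fix $J$. For small $r$, the scales $t_1,\dots,t_J$ lie in the allowed interval. The coefficients of the $\psi_{w,t_j}$ in $S_{t_j}\psi_{j-1}$ have absolute sum at most $C$. So \eqref{good} gives
\[
\mathcal N(\phi)\le\sum_{j=1}^J\mathcal N(S_{t_j}\psi_{j-1})+\mathcal N(\psi_J)\le o(1)+Cc_2^{\,J}.
\]
Let $r\to0$ and then $J\to\infty$. Finally, $\int k_p[\phi]\,d\nu=\int\phi+o(1)$.
\end{proof}

\subsection{Visits to a small ball}
From now on the base point is $p_0$ and $t=r$. For a function $\Psi$ on $T_{p_0}M$, write $\Psi^r(y)=\Psi(y_0/r)$. By H\"older continuity and \eqref{scales}, we have the following fact.
\begin{equation}\label{flat}
\begin{minipage}{0.8\textwidth}
Within distance $CR$ of $p_0$, the coordinates $y^s,y^c$ vary by $o(r)$ along an unstable plaque, and $y^c,y^u$ vary by $o(r)$ along a stable plaque.
\end{minipage}
\end{equation}

\begin{lemma}\label{short}
Let $O=\{y:|y_0|\le Lr\}$. For all $i\ge1$,
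\[
\nu(O\cap f^{-i}O)\le Cr^D\big(\sigma^{i/2}+r/R\big).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be equal to $1$ on $O$, with $0\le\Omega\le1$, $\Lip\Omega\le C/r$ and support in $\{|y_0|\le2Lr\}$. For $r\le\ell\le R$ put
\[
G=(r/\ell)^{D_u}\,\eta(y^s/8Lr)\,\eta(y^c/8Lr)\,\eta(y^u/\ell).
\]
By \eqref{flat}, $\nu_P(\Omega)\le C\nu_P(G)$ on unstable plaques. Lemma~\ref{balance} gives $\Omega=g_0+e$ with $|e|\le Cr/\ell$. Here $g_0$ is $u$-balanced, has $\|g_0\|_1\le Cr^D$, and is supported within $C\ell$ of $p_0$. By \eqref{osc},
\[
\int\Omega\cdot\Omega\circ f^{-i}\,d\nu\le Cr^D\big(\sigma^i\ell/r+r/\ell\big).
\]
Take $\ell=\min\{r\sigma^{-i/2},R\}$.
\end{proof}

\begin{lemma}\label{spread}
Let $\Psi\ge0$ be Lipschitz with compact support. Then $\Psi^r=\tilde\Psi+g+e$, where $\tilde\Psi\ge0$, $g$ is $u$-balanced, $\|g\|_1\le Cr^D$ and $\|e\|_1=o(r^D)$. Moreover, if $Nr^D\to\tau>0$, then
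\[
\Big\|\sum_{j<N}\tilde\Psi\circ f^j-\tau\int\Psi\,dm_{p_0}\Big\|_1\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be supported in $\{|v|\le L\}$. Put $\Psi_1(v^s,v^c)=\int\Psi\,dv^u$ and
\[
\tilde\Psi(y)=(r/R)^{D_u}\,\Psi_1(y^s/r,y^c/r)\,\eta(y^u/R).
\]
Let $G$ be the function from the previous proof, with $\ell=R$; it has $\|G\|_1\le Cr^D$. By \eqref{flat}, $|\nu_P(\Psi^r-\tilde\Psi)|\le o(1)\nu_P(G)$ on unstable plaques. Lemma~\ref{balance} gives the decomposition.

Next put $\phi(v)=r^{-D_c}\int\Psi_1(v^s,v/r)\,dv^s$. This profile lies in $\CC_{L'}(r)$ for some $L'$, and $\omega(p_0)\int\phi=\int\Psi\,dm_{p_0}$. By \eqref{flat}, on stable plaques,
\[
\big|\nu_P\big(r^{-D}\tilde\Psi-\omega(p_0)k_{p_0}[\phi]\big)\big|\le o(1)\,\nu_P(K_{p_0,4L}).
\]
Hence $r^{-D}\tilde\Psi=\omega(p_0)k_{p_0}[\phi]+g'+e'$, where $\|e'\|_1=o(1)$ and $g'$ is $s$-balanced. We have $\|g'\|_1\le C$ and $\|g'\|_\infty\le Cr^{-D}(r/R)^{D_u}$. So $\|g'\|_*=o(1)$, by \eqref{scales} and Lemma~\ref{variance}. The result now follows from Proposition~\ref{lln}.
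\end{proof}

\begin{prop}\label{laplace}
Let $0=\tau_0<\dots<\tau_l$ and $J\ge1$. Let $\Psi_1,\dots,\Psi_l$ be Lipschitz functions with values in $[0,1]$, supported in $\{|v|\le L\}$. Suppose that, for small $r$, we have $\Psi_i^r\cdot\Psi_{i'}^r\circ f^j=0$ for all $i,i'$ and all $1\le j\le J$. Then
\begin{multline*}
\limsup_{r\to0}\bigg|\int\prod_{i=1}^l\ \prod_{\tau_{i-1}\le jr^D<\tau_i}\big(1-\Psi_i^r\circ f^j\big)\,d\nu\\
-\exp\Big(-\sum_{i=1}^l(\tau_i-\tau_{i-1})\int\Psi_i\,dm_{p_0}\Big)\bigg|\le C_L\,\tau_l\,\sigma^{J/2},
\end{multline*}
where $C_L$ depends only on $f$ and $L$.
\end{prop}

\begin{proof}
Let $F_k$ be the product of the factors with $j<k$, with $F_k=1$ for $k\le0$. Put $I_k=\int F_k\,d\nu$. Consider a range $k_0\le k<k_1$ on which a single function $\Psi=\Psi_i$ is used, with $(k_1-k_0)r^D\to\tau>0$. Write $\mu=\int\Psi\,dm_{p_0}$. Then
\[
I_{k_0}-I_{k_1}=\sum_{k_0\le k<k_1}\int F_k\cdot\Psi^r\circ f^k\,d\nu .
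\]

Let $n=\lceil2\log r/\log\sigma\rceil$. We first replace $F_k$ by $F_{k-n}$. The difference between them is at most the sum of the $n$ omitted functions $\Psi_{i'}^r\circ f^j$. Those with $k-j\le J$ contribute nothing, by hypothesis. By Lemma~\ref{short}, the total error is at most $C_L\tau\sigma^{J/2}+o(1)$.

Next we replace $\Psi^r$ by the function $\tilde\Psi$ of Lemma~\ref{spread}. The terms $e$ contribute $o(1)$ in total. The oscillation of $F_{k-n}\circ f^{-k}$ on an unstable plaque is at most $Cr^{-1}\sum_{j>n}\sigma^j\le Cr$. By \eqref{osc}, the terms $g$ contribute $O(r)$ in total.

Now $\tilde\Psi\ge0$ and $F_{k_1}\le F_{k-n}\le F_{k_0-n}$. Also $I_{k_0-n}=I_{k_0}+o(1)$. By the last assertion of Lemma~\ref{spread} and the invariance of $\nu$,
\[
\mu\tau I_{k_1}-\epsilon\le I_{k_0}-I_{k_1}\le\mu\tau I_{k_0}+\epsilon,\qquad \epsilon=C_L\tau\sigma^{J/2}+o(1).
\]
Since $0\le I_{k_0}-I_{k_1}\le\mu\tau+o(1)$, it follows that
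\[
|I_{k_1}-e^{-\mu\tau}I_{k_0}|\le2(\mu\tau)^2+C_L\tau\sigma^{J/2}+o(1).
\]
Cut each interval $[\tau_{i-1},\tau_i)$ into finitely many short pieces and add these errors. Let $r\to0$, and then let the length of the pieces tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The charts $\Xi_{p_0}$ and $\exp_{p_0}$ agree to first order, so we may use the former.

(a) If $p_0$ is not periodic, the hypothesis of Proposition~\ref{laplace} holds for every $J$. Take $\Psi_i=1-e^{-\Upsilon_i}$, where $\Upsilon_i\ge0$ is Lipschitz with compact support. The proposition then gives convergence of the Laplace functional, to that of the Poisson process, for the test function $\sum_i\mathbf 1_{[\tau_{i-1},\tau_i)}(\tau)\Upsilon_i(v)$. Every continuous test function with compact support is a uniform limit of such functions, with supports in a fixed compact set. The expected number of points in that set is bounded as $r\to0$. So the convergence extends to all continuous test functions with compact support, which proves (a).

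(b) Put $r=e^{-u_n}$, so that $nr^D=e^{-D\xi}$. Let $O$ be the closed ball of radius $r$ around $p_0$, in the given metric of $M$. Then $Z_n<u_n$ means that $O$ is not visited at the times $0,\dots,n$. Let
\[
O_J=\{y\in O:\ f^iy\notin O\text{ for }1\le i\le J\}.
\]
An orbit that visits $O$ but not $O_J$ at these times must visit $O$ at one of the times $n+1,\dots,n+J$. So replacing $O$ by $O_J$ changes the probability by at most $J\nu(O)=o(1)$.

The rescaled sets $r^{-1}\Xi_{p_0}^{-1}(O_J)$ converge in measure to $B_J$, whose boundary is null. Choose a Lipschitz function $0\le\Psi\le1$, with compact support in the interior of $B_J$, such that $\int|\Psi-\mathbf 1_{B_J}|\,dm_{p_0}<\epsilon$. For small $r$, the function $\Psi^r$ is supported in $O_J$. Thus Proposition~\ref{laplace} applies, with $L$ independent of $J$ and $\epsilon$.

The probability of avoiding $O_J$ differs from $\int\prod_{j\le n}(1-\Psi^r\circ f^j)\,d\nu$ by at most
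$(n+1)\|\Psi^r-\mathbf 1_{O_J}\|_1\le e^{-D\xi}\epsilon+o(1)$. Letting $\epsilon\to0$, we obtain
\[
\limsup_{n\to\infty}\Big|\nu(Z_n<u_n)-\exp\big(-e^{-D\xi}\,m_{p_0}(B_J)\big)\Big|\le Ce^{-D\xi}\sigma^{J/2}.
\]
As $J\to\infty$, $m_{p_0}(B_J)$ decreases to $m_{p_0}(B_\infty)=\Theta(p_0)V_DH(p_0)$.
\end{proof}

\section{Applications and Examples}\label{sec.app}

To prove the corollaries we only have to check that $f_0$ is pinched. Pinching is $C^1$ open, and by \cite{DW} accessibility holds on a $C^1$ open and dense set of $C^2$ volume preserving partially hyperbolic diffeomorphisms. It is enough to give continuous norms on the three bundles that satisfy \eqref{rates}, since strict inequalities survive approximation by a smooth metric. In all the examples $D_s=D_u$, so we need $\lambda-\kappa>\frac12$.

\subsection{Skew products with nonlinear fiber maps}
Let $f_0$ be as in Corollary~\ref{cor.skew}. The base dominates the fiber, so $f_0$ is partially hyperbolic with $E^c$ tangent to the fibers. The lines $E^s$ and $E^u$ project isomorphically onto the eigendirections of $A$. With the norms pulled back from $\T^2$, their rates are exactly $\Lambda^{-1}$ and $\Lambda$.

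Choose $0<\kappa<\frac12$ with $\|Tg_x^{\pm1}\|<\Lambda^\kappa$ for all $x$. For small $\epsilon>0$, the choices $\chi=(1+\epsilon)\log\Lambda$ and $\lambda=1-2\epsilon$ satisfy \eqref{rates} and \eqref{pinch}. This proves Corollary~\ref{cor.skew}.

The bound $\sqrt\Lambda$ is exactly what center bunching requires of a common bound for $Tg_x$ and its inverse. The fiber dynamics is otherwise arbitrary. For example, let $g$ be any $C^2$ volume preserving diffeomorphism of $Y$, such as a standard map with elliptic islands. The corollary applies to all accessible perturbations of $A^k\times g$ once $k$ is large.

\subsection{Time-one maps of flows}
Consider first a volume preserving Anosov flow in dimension three. Give $E^u$ a norm that is expanded by $f_0$ at every point, and give the generator of the flow norm one. Normalize $E^s$ so that a frame of three unit vectors in these bundles has volume one. The stable and unstable rates are then reciprocal at every point. Take $\chi=(1+\epsilon)\log\|Tf_0|_{E^u}\|$, $\lambda=1-2\epsilon$ and $\kappa=\epsilon$.

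For a geodesic or frame flow, measure a vector of $E^s$ or $E^u$ by the length of its projection to the underlying manifold. The comparison theorem for Jacobi fields shows that the unstable rates of $f_0$ lie in $[e^a,e^b]$ and the stable rates in $[e^{-b},e^{-a}]$. The flow acts isometrically on $E^c$. Take $\chi$ slightly larger than $b$, $\lambda$ slightly smaller than $a/b>\frac12$, and $\kappa$ small.

Finally, a geodesic flow is a contact flow, so its strong foliations are not jointly integrable. Its time-one map is therefore accessible \cite{BPW}, and accessibility is $C^1$ open when the center is one-dimensional \cite{Didier}. This proves Corollary~\ref{cor.flow}.

\subsection{Some Other Extensions}

\subsubsection{Sparse sequences of times}
Theorem~\ref{thm.main}(a) remains true if $f^jp$ is replaced by $f^{n_j}p$, for any strictly increasing sequence of integers $n_j$, such as the squares or the primes. This is the delayed Poisson law studied in \cite{Auer}. Indeed, Lemma~\ref{variance} holds for an average over any $N$ distinct times, so Proposition~\ref{lln} does too. The proof of Proposition~\ref{laplace} uses only that the gaps $n_k-n_j$, $j<k$, are distinct and at least $k-j$.

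\subsubsection{Essential accessibility is not enough}
The theorem of Burns and Wilkinson needs only that every measurable union of accessibility classes has measure zero or one. This weaker property does not suffice for Theorem~\ref{thm.main}. On $\T^2\times\T^2$, consider
\[
f(x,y)=\big(Ax,\ y+\varphi(x)(1,\gamma)\big),
\]
where $\gamma$ is a Liouville number. Choose the smooth real function $\varphi$ so that some small $su$-quadrilateral in the base has nonzero holonomy. Shrinking the quadrilateral shows that the holonomies fill an interval. The accessibility classes are therefore the products of $\T^2$ with the lines of slope $\gamma$. So $f$ is pinched and essentially accessible.

There are integer vectors $k$, of arbitrarily large length $q$, with $|k\cdot(1,\gamma)|\le q^{-100}$. During $n=\lfloor q^{50}\rfloor$ iterates, $k\cdot y$ changes by $O(q^{-50})$ modulo $1$. Half of all initial points then stay at distance at least $1/(5q)$ from any given target. Since $u_n=\xi+\frac{25}{2}\log q+o(1)$, we get $\limsup_n\nu(Z_n<u_n)\ge\frac12$ for every $\xi$. Hence conclusion (b) fails at every point.

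\subsubsection{Beyond pinching}
The main use of \eqref{pinch} is in \eqref{sup}: it makes the thinnest kernels that we need occupy a volume much larger than $r^D$. We do not know whether Theorem~\ref{thm.main} holds for every accessible, center bunched, volume preserving $C^2$ diffeomorphism.

\begin{thebibliography}{99}

\bibitem{Auer} M. Auer, \emph{Poisson limit theorems for systems with product structure}, arXiv:2301.09736.

\bibitem{BP} M. Brin and Ya. Pesin, \emph{Partially hyperbolic dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 170--212.

\bibitem{Brown} T. C. Brown, \emph{A martingale approach to the Poisson convergence of simple point processes}, Ann. Probab. 6 (1978), 615--628.

\bibitem{BPW} K. Burns, C. Pugh and A. Wilkinson, \emph{Stable ergodicity and Anosov flows}, Topology 39 (2000), 149--159.

\bibitem{BW} K. Burns and A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. 171 (2010), 451--489.

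\bibitem{CC} J.-R. Chazottes and P. Collet, \emph{Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 33 (2013), 49--80.

\bibitem{Collet} P. Collet, \emph{Statistics of closest return for some non-uniformly hyperbolic systems}, Ergodic Theory Dynam. Systems 21 (2001), 401--420.

\bibitem{Didier} Ph. Didier, \emph{Stability of accessibility}, Ergodic Theory Dynam. Systems 23 (2003), 1717--1731.

\bibitem{Dolgopyat} D. Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. 356 (2004), 1637--1689.

\bibitem{DFL} D. Dolgopyat, B. Fayad and S. Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022); arXiv:2103.08382.

\bibitem{DW} D. Dolgopyat and A. Wilkinson, \emph{Stable accessibility is $C^1$ dense}, Ast\'erisque 287 (2003), 33--60.

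\bibitem{FFT1} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{Hitting time statistics and extreme value theory}, Probab. Theory Related Fields 147 (2010), 675--710.

\bibitem{FFT2} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{The extremal index, hitting time statistics and periodicity}, Adv. Math. 231 (2012), 2626--2665.

\bibitem{GPS} M. Grayson, C. Pugh and M. Shub, \emph{Stably ergodic diffeomorphisms}, Ann. of Math. 140 (1994), 295--329.

\bibitem{Gupta} C. Gupta, \emph{Extreme-value distributions for some classes of non-uniformly partially hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 30 (2010), 757--771; arXiv:0809.5017.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{LZ} T. Lyons and W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

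\bibitem{PS} F. P\`ene and B. Saussol, \emph{Poisson law for some non-uniformly hyperbolic dynamical systems with polynomial rate of mixing}, Ergodic Theory Dynam. Systems 36 (2016), 2602--2626.

\bibitem{PeSi} Ya. Pesin and Ya. Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems 2 (1982), 417--438.

\bibitem{PSW} C. Pugh, M. Shub and A. Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997), 517--546.

\bibitem{ICM} A. Wilkinson, \emph{Conservative partially hyperbolic dynamics}, Proceedings of the ICM (Hyderabad, 2010); arXiv:1004.5345.

\bibitem{Wcoh} A. Wilkinson, \emph{The cohomological equation for partially hyperbolic diffeomorphisms}, Ast\'erisque 358 (2013), 75--165.

\end{thebibliography}

\end{document}
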